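\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Jac}{Jac}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
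\title[Reidemeister torsion and Casson's volume form]{Reidemeister torsion and Casson's volume form for arbitrary links, Lie groups and representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubois proved that two volume forms on the curve of regular $\SU$-representations of a knot group agree: the adjoint Reidemeister torsion, and a form built in Casson's manner from a plat presentation. We extend this comparison, signs included, to every link in every closed oriented $3$-manifold, every real or complex Lie group with a bi-invariant volume form, and every representation (Section~\ref{s:comp}). An explicit peripheral factor appears, which is trivial in Dubois's case. We then compute the $\SL_2(\CC)$-torsion form of a hyperbolic knot in $S^1\times S^2$ (Section~\ref{s:ex}). It is a counterexample to the vanishing conjecture of Gang, Kim and Yoon in its stated generality.
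\end{abstract}
\maketitle

\section*{Introduction: Motivation and Main ideas}

The conjugacy classes of regular $\SU$-representations of a knot group form a curve, and this curve carries two volume forms. One is a sign-refined Reidemeister torsion of the knot exterior. The other comes from viewing the curve, after Casson, Lin~\cite{Li} and Heusener~\cite{He}, as a transverse intersection attached to a plat presentation. Dubois~\cite[Theorem 7.1]{Du1} proved that they are equal. His theorem concerns one Lie group, knots in one manifold, and only the representations at which the intersection is transverse. This paper removes all three restrictions.

The torsion form, which has its origin in work of Witten~\cite{Wi} and Porti~\cite{Po}, has been generalized several times. Kitayama~\cite{Ki} treats knots in rational homology spheres and the group $\SL_2(\CC)$. Nosaka, Yanagida and Wakijo~\cite{NYW} treat $\mathrm{SU}(n)$, and Ishibashi and Mizuno~\cite{IM} treat semisimple algebraic groups. Naef and Safronov~\cite{NS} construct torsion volume forms on derived character stacks, with no regularity assumption.

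The comparison with Casson's construction goes back, for closed manifolds and $\SU$, to unpublished notes of Johnson~\cite{Jo}. Heusener and Porti~\cite{HP} prove a related formula, with a peripheral term, for surfaces with boundary. For knots and links we know of no comparison beyond that of Dubois. What is special to links is that Casson's spaces carry a constraint on the meridians, so their tangent complexes are not cellular cochain complexes.

Let $L$ be a link with exterior $M$ in a closed manifold $Y$. We require each meridian to lie in a prescribed family of conjugacy classes, which may be a single class. A bridge splitting of $L$ gives a complex $K$, the linearization of Casson's intersection problem at a representation $\rho$, together with a volume element $\omega_\rho\in\det H^*(K)$. The torsion is an element $\tau_\rho\in\det H^*_\rho(M)$. A third element $\tau^\partial_\rho$ is read off from the holonomy of the meridians and longitudes.

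\begin{maintheorem}[Theorem~\ref{t:main} and Corollary~\ref{c:reg}]
Let $G$ be a real or complex Lie group with $\det\Ad=1$, and let $L$ be an oriented link in a closed oriented $3$-manifold. For every bridge splitting of $L$ and every representation $\rho\colon\pi_1(M)\to G$,
\[
\tau_\rho=\omega_\rho\otimes\tau^\partial_\rho .
\]
If the prescribed families are open in $G$ and $\rho$ is regular, this is an equality $\tau_\rho=\omega_\rho$ of volume forms on the space of representations modulo conjugation.
\end{maintheorem}

The condition $\det\Ad=1$ says that $G$ has a bi-invariant volume form, which both constructions use. It holds for all connected reductive groups. The representation may be reducible or non-regular, and the meridians may be singular, central or unipotent.

The proof is short once the objects are set up. The complex $K$ is a subcomplex of a cellular cochain complex of $M$, and the quotient is essentially a cochain complex of the link itself. The same observation for the group $\R$ determines the sign. This way of finding the sign is already present, for $\SU$, in~\cite[Section 9]{Du1}.

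For complex groups the Main Theorem presents the torsion form as a Poincar\'e residue, so one expects residue theorems to govern sums of torsions. Gang, Kim and Yoon~\cite[Conjecture 1.1]{GKY} conjectured the following. Let $M$ be a compact $3$-manifold with one boundary torus and hyperbolic interior, and suppose that every component of its variety of irreducible $\SL_2(\CC)$-characters is a curve. Then, for every slope $\gamma$, the reciprocals of the adjoint torsions $\Tor(M;\g_\rho,\gamma)$ add up to zero on a generic level set of $\tr\rho(\gamma)$. This is known for hyperbolic two-bridge knots~\cite{Yo} and for hyperbolic once-punctured torus bundles of tunnel number one~\cite{TY}. It is false in general.

\begin{theorem*}[Theorem~\ref{t:ex}]
Let $M$ be the $0$-filling of one component of the two-bridge link $\mathfrak b(24,5)$, and let $b$ be the meridian of the other component. Then $M$ satisfies the hypotheses of the conjecture. There is a constant $c\neq0$ such that, for generic $y$,
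\[
\sum_{\tr\rho(b)=y}\frac1{\Tor(M;\g_\rho,b)}=\frac{c}{(y^2-4)(y^2-3)(y^2+1)} .
\]
\end{theorem*}

This manifold has first Betti number $2$. We do not settle the conjecture for knots in $S^3$.

Sections~\ref{s:rep} and~\ref{s:tor} fix the conventions. Sections~\ref{s:na} and~\ref{s:vol} define the two sides of the comparison. Section~\ref{s:comp} states the Main Theorem and draws consequences, and Section~\ref{s:proof} proves it. Section~\ref{s:ex} contains the example and can be read independently of that proof.

\section{Representation spaces}\label{s:rep}

\subsection{Families of conjugacy classes}
Let $G$ be a Lie group over $\KK=\R$ or $\CC$, with $\det\Ad=1$. Its Lie algebra $\g$ has dimension $d$ and is given a volume form. Tangent spaces of $G$ are identified with $\g$ by right translation. For $c\in G$ put
\[
O_c=(1-\Ad_c)\g,\qquad N_c=\g/O_c .
\]
These are the tangent and normal spaces to the conjugacy class of $c$.

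A \emph{family of classes} is a conjugation-invariant submanifold $\cC\subset G$, possibly immersed, with an invariant submersion $f\colon\cC\to\KK^r$ such that $\ker d_cf=O_c$ for all $c\in\cC$. The differential of $f$ identifies the subspace $T_c\cC/O_c$ of $N_c$ with $\KK^r$. The centralizer of $c$ acts trivially on this subspace. Here are the main examples.
\begin{enumerate}
\item A single conjugacy class, with $r=0$.
\item For $G$ compact and simply connected, the classes lying over one open face of the Weyl alcove. Dubois uses $\cC=\SU\setminus\{\pm1\}$, with $f$ the angle $\theta\in(0,\pi)$.
\item For $G=\SL_n(\CC)$, the regular elements, with $f$ given by the characteristic polynomial. This open family contains the regular unipotent elements.
\end{enumerate}

\subsection{Links}
Let $L=L_1\cup\dots\cup L_\ell$ be an oriented link, possibly empty, in a closed connected oriented $3$-manifold $Y$. Let $M$ be its exterior. Let $m_i$ be the positive meridian of $L_i$ and $l_i$ a longitude oriented like $L_i$. The $i$th boundary torus is oriented by $(m_i,l_i)$.

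Fix a family $(\cC_i,f_i)$ for each component. Put $r=\sum r_i$ and $\fa=\KK^r$, and let $\alpha$ be the standard basis of $\fa$. Throughout, $\rho\colon\pi_1(M)\to G$ is a representation with $\rho(m_i)\in\cC_i$. By the first example, every representation is of this kind for suitable families. We write $H^*_\rho$ for cohomology with coefficients in $\g$ twisted by $\Ad\circ\rho$.

\section{Review on Reidemeister torsion}\label{s:tor}

\subsection{Determinant lines}
The top exterior power $\det V$ of a finite dimensional space is a line of parity $\dim V$, and tensor factors commute up to the Koszul sign. A basis $v$ is identified with its wedge product, and $v^{-1}$ is defined by $v^{-1}\otimes v=1$. Thus $(\det V)^{-1}$ is the line of volume forms on $V$. For a bounded cochain complex put $\det C=\bigotimes_k(\det C^k)^{(-1)^k}$. We use two facts from~\cite[Chapter I]{KM} and~\cite{Kn}.
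\begin{enumerate}
\item[(D1)] An exact sequence $0\to C'\to C\to C''\to0$ gives an identification $\det C=\det C'\otimes\det C''$. It does not involve the differentials. It is associative for filtrations and commutative for direct sums.
\item[(D2)] There is an identification $\det C=\det H^*(C)$, and (D1) is natural for quasi-isomorphisms. In cohomology, (D1) depends only on the long exact sequence. If the connecting maps vanish, it is (D1) for the resulting short exact sequence of graded spaces.
\end{enumerate}
An isomorphism $u\colon V\to V'$, placed in two consecutive degrees, is an acyclic complex. Let $[u]$ be the element of its determinant line that corresponds to $1$. We normalize signs so that $[u]=v^{-1}\otimes u(v)$ in degrees $1$ and $2$. The element $[u]$ is even and is multiplicative in exact sequences. In degrees $1$ and $2$ it satisfies $[u\circ u']=\det(u')[u]$ for an automorphism $u'$ of $V$.

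\subsection{The torsion of a CW-complex}
Let $Z$ be a graded real vector space. A basis of $\g$ of volume one writes $\g\otimes Z$ as a sum of $d$ copies of $\KK\otimes Z$. So $e\in\det Z$ defines $e^\g=e^{\otimes d}\in\det(\g\otimes Z)$, and
\begin{equation}\label{e:power}
(e\otimes[u])^\g=e^\g\otimes[\id_\g\otimes u].
\end{equation}

Let $X$ be a finite connected CW-complex with a representation $\rho$ and a \emph{cohomology orientation}, that is, an orientation of $\det H^*(X;\R)$. Let $e_X\in\det C^*(X;\R)$ be the product of the cells, with its sign chosen to be positive. Lifting the cells to the universal cover identifies the twisted cochains, as a graded space, with $\g\otimes C^*(X;\R)$. The \emph{torsion} of $X$ is
\[
e_X^\g\in\det H^*_\rho(X).
\]
It is independent of the lifts because $\det\Ad=1$. By~\eqref{e:power} it is unchanged by elementary expansions, so it is a simple homotopy invariant. This is Turaev's sign-refined torsion~\cite{Tu} in the language of determinant lines; compare~\cite{FT,IM}. The other usual conventions change it, or its reciprocal, by a sign that depends only on $d$ and on the twisted and untwisted Betti numbers.

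\section{Non abelian Reidemeister torsion}\label{s:na}

\subsection{The peripheral complex}
Put $N=\bigoplus_iN_{\rho(m_i)}$, and let $\lambda$ be the automorphism of $N$ induced by the $\Ad\rho(l_i)$. It fixes the subspace $\fa\subset N$ pointwise. Consider the following complexes in degrees $1$ and $2$:
\[
\cP_0=\bigl(N\xrightarrow{1-\lambda}N\bigr),\qquad
\cP=\cP_0/\fa=\bigl(N/\fa\xrightarrow{1-\lambda}N\bigr).
\]
There are restriction maps $\res\colon H^k_\rho(M)\to H^k(\cP_0)\to H^k(\cP)$. In degree $1$ a cocycle is evaluated on the meridians. In degree $2$ it is evaluated on the oriented boundary tori, which identifies $H^2_\rho(\partial M)$ with $\coker(1-\lambda)$. The \emph{peripheral element} $\tau^\partial_\rho\in\det\cP=\det H^*(\cP)$ is defined by
\begin{equation}\label{e:per}
\alpha^{-1}\otimes\tau^\partial_\rho=[\id_N]\quad\text{in }\det\cP_0 .
\end{equation}

\subsection{Cohomology orientation}
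Fix a cohomology orientation of $Y$, for instance the one given by Poincar\'e duality. For the group $\R$ and the trivial representation, $\cP_0$ is $\cP_\R=(\R^\ell\xrightarrow0\R^\ell)$. The coboundary $H^k(\partial M;\R)\to H^{k+1}(Y,M;\R)$ induces an isomorphism $H^k(\cP_\R)\cong H^{k+1}(Y,M;\R)$. The sequence of the pair becomes
\begin{equation}\label{e:pair}
\cdots\to H^k(Y;\R)\to H^k(M;\R)\xrightarrow{\res}H^k(\cP_\R)\to H^{k+1}(Y;\R)\to\cdots,
\end{equation}
where we take the last arrow to be minus the natural map. We orient
\[
\det H^*(M;\R)=\det H^*(Y;\R)\otimes\det H^*(\cP_\R)
\]
by the orientation of $Y$ and by $[\id]$. For a knot in $S^3$ this is the orientation of~\cite{Du1}, up to a universal sign.

\subsection{The torsion form}
Let $\tau_\rho\in\det H^*_\rho(M)$ be the torsion of $M$ for this orientation. If only $H^1_\rho(M)$ and $H^2_\rho(M)$ are non-zero, with bases $u$ and $h$, we define a number $\tau_\rho(u;h)$ by $\tau_\rho=\tau_\rho(u;h)\,u^{-1}\otimes h$.

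Call $\rho$ \emph{regular} if $H^0_\rho(M)=H^3_\rho(M)=0$, the map $H^1_\rho(M)\to H^1(\cP)$ is onto, and the map $H^2_\rho(M)\to H^2(\cP)$ is bijective.

Suppose that all the $\cC_i$ are open in $G$. Then $N=\fa$, $H^1(\cP)=0$ and $H^2(\cP)=\fa$. For regular $\rho$, let $h$ be the basis of $H^2_\rho(M)$ that restricts to $\alpha$. The \emph{torsion form} is the volume form $u\mapsto\tau_\rho(u;h)$ on $H^1_\rho(M)$. For $\SU$ and a knot in $S^3$, these are the regular representations, the reference generator and the torsion form of~\cite[Sections 4 and 5]{Du1}.

\section{A volume form associated to a link}\label{s:vol}

\subsection{Bridge splittings}
A \emph{bridge splitting} is a Heegaard splitting $Y=H_1\cup_\Sigma H_2$, of genus $g$ say, such that $L$ meets each $H_j$ in $n$ boundary-parallel arcs. Every link has one, and a plat presentation is the case $g=0$. It cuts the exterior as $M=B_1\cup_SB_2$. Let $D$ be $S$ with an open disc removed.

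The group $\pi_1(B_j)$ is free on $g$ handle generators and on one positive meridian $t_a$ for each arc $a\subset H_j$. The group $\pi_1(D)$ is free on $2g$ handle generators and on one positive meridian $s_p$ for each puncture $p\in L\cap\Sigma$. The group $\pi_1(S)$ is its quotient by the usual surface relator. Let $\kappa_j\colon\pi_1(D)\to\pi_1(B_j)$ be induced by inclusion. If $p$ is an endpoint of $a\subset H_j$, then
\begin{equation}\label{e:conj}
\kappa_j(s_p)=w_{a,p}\,t_a\,w_{a,p}^{-1}.
\end{equation}
Here $w_{a,p}$ follows the tail of $s_p$, runs along the tube around $a$, and returns by the tail of $t_a$.

\subsection{Representation subspaces}
Let $R(B_j)$ and $R(D)$ be the spaces of representations of these free groups subject to two conditions: the distinguished meridians of $L_i$ are sent into $\cC_i$, and $f_i$ takes the same value on all of them. These spaces are manifolds with submersions to $\fa$. The fibres are locally products of copies of $G$ and of conjugacy classes. Let $\psi\colon R(D)\to G$ be evaluation on the relator, and put $R(S)=\psi^{-1}(1)$. The representations of $\pi_1(M)$ under study form the intersection $R(B_1)\cap R(B_2)$ in $R(S)$.

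Differentiating the conjugation action and $\psi$ at $\rho$ gives complexes starting in degree $0$:
\[
K(B_j)=\bigl(\g\to T_\rho R(B_j)\bigr),\qquad K(S)=\bigl(\g\to T_\rho R(D)\to\g\bigr).
\]
The \emph{Casson complex} is their Mayer--Vietoris cone:
\begin{gather*}
K^k=K^k(B_1)\oplus K^k(B_2)\oplus K^{k-1}(S),\\
\partial(\phi_1,\phi_2,\chi)=(\partial\phi_1,\ \partial\phi_2,\ \kappa_1^*\phi_1-\kappa_2^*\phi_2-\partial\chi).
\end{gather*}
Its cohomology is concentrated in degree $1$ exactly when $\rho$ has discrete stabilizer, $\psi$ is a submersion at $\rho$, and $R(B_1)$ and $R(B_2)$ meet transversally there. In that case we write $\widehat R$ for the local quotients by conjugation, and the long exact sequence of the cone is
\begin{equation}\label{e:casson}
0\to H^1(K)\to T\widehat R(B_1)\oplus T\widehat R(B_2)\to T\widehat R(S)\to0 .
\end{equation}

\subsection{Construction of the volume element}
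Let $K_0\subset K$ be the subcomplex where $df=0$. The quotient $K/K_0$ is $\fa\oplus\fa\to\fa$, $(u,v)\mapsto u-v$, in degrees $1$ and $2$. Its cohomology is the diagonal copy of $\fa$.

Let $K_\R$ be the complex $K_0$ for the group $\R$ and the trivial representation. It is the Mayer--Vietoris complex of the Heegaard splitting and computes $H^*(Y;\R)$. Let $e_Y\in\det K_\R$ be the product of its standard basis vectors, with its sign chosen to be positive. For a homology sphere, this choice amounts to Casson's normalization by the determinant of $H^1(H_1)\oplus H^1(H_2)\to H^1(\Sigma)$. As graded spaces,
\[
K_0=(\g\otimes K_\R)\oplus O,\qquad O^1=\bigoplus_aO_{\rho(t_a)},\qquad O^2=\bigoplus_pO_{\rho(s_p)} .
\]

Each puncture $p$ is the terminal point of exactly one oriented arc $a$. Put $\varepsilon_p=1$ if $a\subset H_1$ and $\varepsilon_p=-1$ if $a\subset H_2$. Define
\[
\iota\colon\bigoplus_a\g\longrightarrow\bigoplus_p\g
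\]
by sending the summand of $a$ to the summand of its terminal point $p$ through $\varepsilon_p\Ad\rho(w_{a,p})$. By~\eqref{e:conj}, $\iota$ restricts to an isomorphism $\iota_O\colon O^1\to O^2$. The \emph{Casson volume element} is
\begin{equation}\label{e:omega}
\omega_\rho=e_Y^\g\otimes[\iota_O]\otimes\alpha^{-1}\in\det K_0\otimes\det H^*(K/K_0)=\det H^*(K).
\end{equation}
In words, every copy of $G$ carries its invariant volume, every copy of $\fa$ carries its standard volume, and the conjugacy classes cancel in pairs. In the transverse case $\omega_\rho$ is a volume form on $H^1(K)$.

\begin{remark}\label{r:product}
Suppose that the classes in $\cC_i$ have even dimension and carry invariant volume forms $\nu$, as in the second and third examples of Section~\ref{s:rep}. Then $\iota_O$ preserves $\nu$, so $[\iota_O]$ is the product of these volumes. Hence, in the transverse case, $\omega_\rho$ is the quotient $(v_1\wedge v_2)/v_S$ in~\eqref{e:casson} of the forms induced by the product volumes on $R(B_j)$ and $R(D)$, up to a normalizing sign. For plats $K_\R$ does not involve $n$, so this sign depends only on $d$ and $r$.

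For $\SU$ this is the form of~\cite[Section 6]{Du1}, up to a universal sign. The factor $(-1)^n$ there arises because $n$ of the generators of $\pi_1(S)$ used there are negative meridians, and inversion reverses the orientation of a class.

One must use the same function $f$ on both sides of the comparison. The parameter in~\cite[Section 6.5]{Du1} is written $2\cos\theta$, while the reference generator and the proof there correspond to $f=\theta$. Passing from $\theta$ to $2\cos\theta$ multiplies both of our forms by $-2\sin\theta$.
\end{remark}

\section{Comparison}\label{s:comp}

\subsection{Comparison of the two volume elements}

\begin{theorem}\label{t:main}
For every bridge splitting and every $\rho$ there is an exact sequence
\begin{equation}\label{e:les}
\cdots\to H^k(K)\to H^k_\rho(M)\xrightarrow{\res}H^k(\cP)\to H^{k+1}(K)\to\cdots .
\end{equation}
Under the resulting identification $\det H^*_\rho(M)=\det H^*(K)\otimes\det H^*(\cP)$, we have
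\[
\tau_\rho=\omega_\rho\otimes\tau^\partial_\rho .
\]
\end{theorem}

The proof is in Section~\ref{s:proof}. By~\eqref{e:les}, the cohomology of $K$ is concentrated in degree $1$ if and only if $\rho$ is regular. In that case $H^1(K)$ is the kernel of $H^1_\rho(M)\to H^1(\cP)$, and it has dimension $r$.

To put the theorem in numerical form, set $\fp=\ker(1-\lambda)$ and $N'=\im(1-\lambda)$. Assume that $N=\fp\oplus N'$, which is automatic if $G$ is compact or if the $\cC_i$ are open. Then $H^1(\cP)=\fp/\fa$ and $H^2(\cP)=\fp$. Complete $\alpha$ to a basis $(\beta,\alpha)$ of $\fp$.

\begin{corollary}\label{c:reg}
Let $\rho$ be regular, with $N=\fp\oplus N'$. Let $h$ be the basis of $H^2_\rho(M)$ that restricts to $(\beta,\alpha)$, and let $w$ be a family in $H^1_\rho(M)$ that restricts to $\beta$ modulo $\fa$. For every basis $v$ of $H^1(K)$,
\[
\omega_\rho(v)=\det(1-\lambda\,|\,N')\ \tau_\rho\bigl((w,v);h\bigr).
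\]
In particular, if the $\cC_i$ are open, then $\omega_\rho$ equals the torsion form.
\end{corollary}

\begin{proof}
Let $\delta=\det(1-\lambda\,|\,N')$. The acyclic summand $N'\to N'$ of $\cP_0$ has $[\id_{N'}]=\delta^{-1}[1-\lambda]$. Also
\[
[\id_\fp]=\alpha^{-1}\otimes\alpha\otimes\beta^{-1}\otimes\beta=\alpha^{-1}\otimes\beta^{-1}\otimes(\beta\wedge\alpha),
\]
because $\beta^{-1}\otimes\beta$ is even. So $\tau_\rho^\partial=\delta^{-1}\beta^{-1}\otimes(\beta\wedge\alpha)$. The connecting maps of~\eqref{e:les} vanish, and Theorem~\ref{t:main} gives
\[
\tau_\rho=\delta^{-1}\omega_\rho(v)\,v^{-1}\otimes w^{-1}\otimes h=\delta^{-1}\omega_\rho(v)\,(w\wedge v)^{-1}\otimes h .\qedhere
\]
\end{proof}

\subsection{Some remarks and consequences}
\begin{enumerate}
\item \emph{Invariance.} At regular representations, $\omega_\rho$ is determined by $\tau_\rho$ and $\tau_\rho^\partial$. It therefore depends on neither the bridge splitting nor the generators. This extends the invariance theorem of~\cite{Du2} and, for real $G$, the orientation of~\cite{He}.

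\item \emph{Casson--Lin signs.} Let $G$ be compact and simply connected, and let each $\cC_i$ be a single class. At a regular $\rho$ the element $\omega_\rho$ is a real number. Its sign is the normalized local intersection number of $\widehat R(B_1)$ and $\widehat R(B_2)$. The map $\lambda|N'$ is orthogonal and has no eigenvalue $1$, so $\det(1-\lambda\,|\,N')>0$. The local intersection number is therefore the sign of $\tau_\rho(w;h)$.

\item \emph{The peripheral factor is needed.} For the empty link the theorem identifies $\omega_\rho$ with the torsion of $Y$, as in~\cite{Jo}. For a knot with $\cC_1=\{1\}$, the complex $K$ is that of the empty link. If $G=\SU$ and $\rho(l_1)$ has angle $\varphi\in(0,\pi)$, then $\det(1-\lambda\,|\,N')=4\sin^2\varphi$. Corollary~\ref{c:reg} is then the Dehn filling formula for torsion (see~\cite{Po}).

\item \emph{Singular points.} Let $G=\SL_n(\CC)$, let $L$ be non-empty, let each $\cC_i$ be the family of regular elements, and let $\rho$ be irreducible. Poincar\'e duality and~\eqref{e:les} give $H^3(K)=0$. So $\psi$ is a submersion, and $\widehat R(B_j)$ and $\widehat R(S)$ are smooth near $\rho$. Choose local equations $F_1,\dots,F_k$ of $\widehat R(B_2)$ in $\widehat R(S)$ such that $v_2=v_S/(dF_1\wedge\dots\wedge dF_k)$. At regular points the torsion form is then the Poincar\'e residue $\pm v_1/(dF_1\wedge\dots\wedge dF_k)$. Hence, if the intersection has dimension $r$ at $\rho$, the torsion form extends to a generator of its dualizing sheaf near $\rho$, even when $\rho$ is a singular point. For $\SL_2(\CC)$ and curves, compare~\cite{Be}.
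\end{enumerate}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\subsection{A cellular model of the exterior}
Let $X_j$ be the wedge of circles on the generators of $\pi_1(B_j)$, and let $X_S$ be the presentation complex of $\pi_1(S)$. The homotopy equivalences $X_j\simeq B_j$ and $X_S\simeq S$ are simple. Indeed, free groups have trivial Whitehead group, and $X_S=S$ when $S$ is closed. Let $X$ be the double mapping cylinder of the cellular maps $X_S\to X_j$ given by the $\kappa_j$. By the sum theorem for Whitehead torsion~\cite[\S23]{Co}, $X$ is simple homotopy equivalent to $M$.

Direct the cylinder coordinate $I$ from $X_2$ to $X_1$. The twisted cochain complex $C$ of $X$ is then the cone used to define $K$, with all conditions on the meridians dropped. This is the usual identification of a tangent vector to a representation space with a twisted derivation. Thus
\[
K_0\subset K\subset C .
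\]
The quotient $Q=C/K_0$ has
\[
Q^1=\bigoplus_aN_{\rho(t_a)},\qquad Q^2=\bigoplus_pN_{\rho(s_p)},
\]
and no other terms. The map $\iota$ induces an isomorphism $\iota_Q\colon Q^1\to Q^2$.

\subsection{First step: the quotient complex}

\begin{lemma}\label{l:Q}
There is an injective quasi-isomorphism $\cP_0\to Q$ with the following properties.
\begin{enumerate}
\item It carries $[\id_N]$ to $[\iota_Q]$.
\item It carries $\fa\subset\cP_0^1$ onto the diagonal of $(K/K_0)^1$.
\item The composite $H^*_\rho(M)\to H^*(Q)\cong H^*(\cP_0)$ is $\res$.
\end{enumerate}
\end{lemma}

\begin{proof}
We let group elements act through $\Ad\circ\rho$. By~\eqref{e:conj}, a derivation $\phi$ of $\pi_1(B_j)$ satisfies
\[
\phi(\kappa_j(s_p))=w_{a,p}\,\phi(t_a)+(1-s_p)\,\phi(w_{a,p}).
\]
The last term vanishes in $N_{\rho(s_p)}$. So if the arc $a$ ends at $p$ and the arc $a'$ starts there, the differential of $Q$ is
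\[
(\partial\xi)(p)=\varepsilon_p\bigl(w_{a,p}\,\xi(a)-w_{a',p}\,\xi(a')\bigr).
\]
That is, $\partial=\iota_Q\circ(1-\sigma)$, where $(\sigma\xi)(a)=w_{a,p}^{-1}w_{a',p}\,\xi(a')$.

The complex $Q$ is a direct sum over the components of $L$, so we treat one component. Let $a_0,\dots,a_{k-1}$ be its arcs in cyclic order, and use $t_{a_0}$ as its meridian. The product of the elements $w_{a,p}^{-1}w_{a',p}$ around the component is a loop that runs once along the tube in the direction of $L$. It is therefore a longitude, and it acts on $N_{\rho(t_{a_0})}$ as $\lambda$.

Let $Q'\subset Q$ be the following subcomplex. In degree $1$ it consists of the $\xi$ such that $(1-\sigma)\xi$ vanishes at $a_1,\dots,a_{k-1}$. In degree $2$ it is $\iota_Q(N_{\rho(t_{a_0})})$. An element $\xi\in Q'^1$ is determined by $\xi(a_0)$, which is arbitrary, and
\[
((1-\sigma)\xi)(a_0)=(1-\lambda)\,\xi(a_0).
\]
So $Q'\cong\cP_0$. The endomorphism of $Q^1$ given by
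\[
\xi\longmapsto\bigl(\xi(a_0),\ ((1-\sigma)\xi)(a_1),\dots,((1-\sigma)\xi)(a_{k-1})\bigr)
\]
is triangular with identity diagonal blocks. It follows that $Q/Q'$ is acyclic and that $[\iota_Q]=[\id_N]\otimes[\partial_{Q/Q'}]$. This proves (1). Property (2) holds because $\sigma$ preserves $df$.

In degree $1$, property (3) is the definition of $\res$. For degree $2$, note that $H^2_\rho(B_j)=0$, so every class of $H^2_\rho(M)$ is the Mayer--Vietoris coboundary of a class on $S$. The surface $S$ cuts $\partial M$ into one annulus for each arc. For this decomposition, the Mayer--Vietoris map between first cohomology groups is exactly $Q^1\to Q^2$. By naturality, $H^2_\rho(M)\to H^2(Q)$ is restriction to $\partial M$. Finally, $I$ points against $L$ at $p$ when $\varepsilon_p=1$ and along $L$ when $\varepsilon_p=-1$. So the cell $I\times s_p$ enters the fundamental class $(m_i,l_i)$ with the sign $\varepsilon_p$, which is the sign built into $\iota_Q$.
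\end{proof}

\subsection{Second step: the sign}
Let $C_\R$, $Q_\R$ and $\iota_\R$ be the objects $C$, $Q$ and $\iota_Q$ for the group $\R$ and the trivial representation. Thus $C_\R=C^*(X;\R)$, and $C_\R=K_\R\oplus Q_\R$ as graded spaces.

\begin{lemma}\label{l:sign}
The positive product of the cells of $X$ is $e_X=e_Y\otimes[\iota_\R]$.
\end{lemma}

\begin{proof}
The map $\iota_\R$ is a signed bijection between cells, so the two sides agree up to sign. Cap off all the loops $t_a$ and $s_p$ with discs before forming the double mapping cylinder. This gives a complex $\widehat X$ with $(\widehat X,X)\simeq(Y,M)$, whose cochain complex is the shifted mapping cone of $C_\R\to Q_\R$. Extension by zero is a quasi-isomorphism $K_\R\to C^*(\widehat X;\R)$. It identifies the long exact sequence of
\[
0\to K_\R\to C_\R\to Q_\R\to0
\]
with~\eqref{e:pair}. By Lemma~\ref{l:Q} for the group $\R$, the element $[\iota_\R]$ corresponds to $[\id]\in\det H^*(\cP_\R)$. So $e_Y\otimes[\iota_\R]$ is positive, by the definition of the cohomology orientation of $M$.
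\end{proof}

\subsection{End of the proof}
By Lemma~\ref{l:sign} and~\eqref{e:power},
\[
\tau_\rho=e_X^\g=e_Y^\g\otimes[\id_\g\otimes\iota_\R].
\]
The maps $\id_\g\otimes\iota_\R$ and $\iota$ differ by the blocks $\Ad\rho(w_{a,p})$, which have determinant $1$. Moreover $\iota$ induces $\iota_O$ on the subspace $O$ and $\iota_Q$ on the quotient $Q$. Hence
\[
\tau_\rho=\bigl(e_Y^\g\otimes[\iota_O]\bigr)\otimes[\iota_Q]\quad\text{in }\det K_0\otimes\det Q .
\]

By Lemma~\ref{l:Q}, the sequence $0\to\fa\to\cP_0\to\cP\to0$ maps quasi-isomorphically to the sequence $0\to K/K_0\to Q\to C/K\to0$. In particular $H^*(C/K)=H^*(\cP)$, which gives~\eqref{e:les}. By~\eqref{e:per}, $[\iota_Q]$ corresponds to $\alpha^{-1}\otimes\tau^\partial_\rho$. Associativity for the filtration $K_0\subset K\subset C$ and the definition~\eqref{e:omega} now give
\[
\tau_\rho=\bigl(e_Y^\g\otimes[\iota_O]\otimes\alpha^{-1}\bigr)\otimes\tau^\partial_\rho=\omega_\rho\otimes\tau^\partial_\rho .\qquad\qed
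\]

\section{An explicit computation}\label{s:ex}

In this section $G=\SL_2(\CC)$, the family $\cC$ consists of the non-central elements, and $f=\tr$. Let $M$ be obtained from the exterior of the two-bridge link $\mathfrak b(24,5)$ by filling one component along its Seifert longitude. It is the exterior of a knot in $S^1\times S^2$. Let $b$ be the meridian of this knot, and put $y=\tr\rho(b)$.

The torsion $\Tor(M;\g_\rho,b)$ of~\cite{Po,GKY} is computed in the homology bases $v\otimes b$ and $v\otimes\partial M$, where $v$ is a vector fixed by the peripheral subgroup. Take $v$ dual to $d\tr$ at $\rho(b)$. The dual cohomology bases are then $\partial/\partial y$ and $h$, and
\[
1/\Tor(M;\g_\rho,b)=\pm\tau_\rho(\partial/\partial y;h),
\]
with a sign that does not depend on $\rho$.

\begin{theorem}\label{t:ex}
The interior of $M$ is hyperbolic, and every component of its variety of irreducible characters is a curve. There is a constant $c\ne0$ such that, for generic $y$,
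\[
\sum_{\tr\rho(b)=y}\frac1{\Tor(M;\g_\rho,b)}=\frac{c}{(y^2-4)(y^2-3)(y^2+1)},
\]
where the sum is over irreducible characters.
\end{theorem}

\subsection{The manifold}
The link is not a torus link, so it is hyperbolic. Ichihara~\cite{Ic} lists all non-hyperbolic fillings of one component of a hyperbolic two-bridge link. The slope $0$ occurs in his list only for links with continued fraction $[2w,v,-2w]$ or $[2w+1,2w+1]$. These have determinants $4w^2|v|$ and $(2w+1)^2+1$. The only ones of determinant $24$ are $\mathfrak b(24,\pm11)$. By Schubert's classification they differ from $\mathfrak b(24,\pm5)$, so $M$ is hyperbolic.

In the free group on $a,b$ put
\[
U=ababa,\quad V=babab,\quad Z=UV^{-1},\quad A=Z^2U,\quad B=Z^{-2}V .
\]
Schubert's presentation of the link group~\cite[Chapter 12]{BZ} is $\langle a,b\mid aw=wa\rangle$, and here $awa=A$. The peripheral subgroups are $\langle a,A\rangle$ and $\langle b,B\rangle$. The Seifert longitude of the first component is $\mathsf r=Aa^{-5}$, so
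\[
\pi_1(M)=\langle a,b\mid\mathsf r\rangle,\qquad H_1(M;\mathbb Z)=\mathbb Z^2 .
\]
Both $M$ and the complex of this torsion-free one-relator presentation are aspherical. The Whitehead group of $\pi_1(M)$ vanishes~\cite{Wa}, so this complex computes the torsion.

\subsection{The irreducible characters}
We now write $a,b$ for their images in $\SL_2(\CC)$. Put
\begin{gather*}
x=\tr a,\qquad z=\tr ab,\qquad \kappa=x^2+y^2+z^2-xyz-4,\\
p=z^2-1,\qquad q=z .
\end{gather*}
The irreducible characters of the free group are the points $(x,y,z)\in\CC^3$ with $\kappa\ne0$. At such points the matrices $1,a,b^{-1}$ are linearly independent. The Cayley--Hamilton identity gives
\begin{gather*}
U=pa-qb^{-1},\qquad V=pb-qa^{-1},\\
t:=\tr Z=xy-z-pq\kappa,\qquad A=(t^2-1)U-tV .
\end{gather*}
Therefore $A-a^5=F_0+F_1a+F_2b^{-1}$, where
\begin{align*}
F_0&=t(qx-py)+x^3-2x,\\
F_1&=(t^2-1)p-tq-(x^4-3x^2+1),\\
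F_2&=tp-(t^2-1)q=(z-t)(tz+1).
\end{align*}
The equation $F_2=0$ of the link appears in~\cite{PT}.

\begin{lemma}\label{l:char}
The irreducible characters of $M$ are the points with $\kappa\neq0$ on the three lines $\{x=0,\ z\in\{0,1,-1\}\}$ and on the curve
\[
\Gamma=\{x^2+z^2=3,\ x=yz(z^2-1)\}.
\]
\end{lemma}

\begin{proof}
We solve $F_0=F_1=F_2=0$ with $\kappa\ne0$. Suppose first that $t=z$. Then
\[
F_1=(z^2-x^2)(x^2+z^2-3),\qquad F_0=x(x^2+z^2-2)-ypq .
\]
If $x^2+z^2=3$, we obtain $\Gamma$. Conversely $t=z$ holds on $\Gamma$, because
\begin{equation}\label{e:zt}
z-t=(xz-y)(x-ypq)+(pq-z)(x^2+z^2-3).
\end{equation}
If $x=\epsilon z$ with $\epsilon=\pm1$, then $\kappa=(2-\epsilon y)(z^2-2-\epsilon y)$, so $y\ne2\epsilon$. Now $F_0=pq(2\epsilon-y)$ forces $pq=0$, and then $z-t=z(2-\epsilon y)$ forces $z=0$. This gives the line $x=z=0$.

Suppose next that $tz=-1$, and put $s=z-z^{-1}$. The equations become
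\[
s^2=x^2(3-x^2),\qquad sy=x(3-x^2),\qquad xy-s=z^2s\kappa .
\]
If $s\ne0$, the first two give $s=xy$, and the third gives $\kappa=0$. If $s=0$ and $x\neq0$, then $y=0$, $x^2=3$ and $z^2=1$, so again $\kappa=0$. What remains is $x=0$, $z=\pm1$. All three lines do satisfy the equations.
\end{proof}

The curve $\Gamma$ is isomorphic to an open subset of a conic, and $\kappa$ does not vanish identically on it or on the lines. So every component of the variety is a curve.

\subsection{The torsion as a residue}
Where $F_2=0$, there is a unique $\mu\ne0$ with $(t^2-1,t)=\mu(p,q)$. Write $\Jac$ for the Jacobian determinant in the variables $(x,z)$.

\begin{lemma}\label{l:res}
There is a constant $c_0\ne0$ such that, at every irreducible character with $y\ne\pm2$,
\[
\tau_\rho(\partial/\partial y;h)=c_0\,\frac{\tr a^5}{\mu\Jac(F_2,F_1)}=-c_0\,\frac{\tr a^4}{\mu\Jac(F_2,F_0)} .
\]
Each expression is valid when its denominator is non-zero, and in that case $\rho$ is regular and $y$ is a local coordinate.
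\end{lemma}

\begin{proof}
The cochain complex is $C^0=\g\to C^1=\g^2\to C^2=\g$. The sign $\doteq$ denotes equality up to a non-zero factor independent of $\rho$.

\smallskip\noindent(1) \emph{The peripheral class.} The identities $aV=Ub$ and $bU=Va$ give, in the free group,
\[
a\mathsf ra^{-1}\mathsf r^{-1}=aAa^{-1}A^{-1}=k\,(bBb^{-1}B^{-1})^{-1}k^{-1},\qquad k=aZ^2b^{-1}.
\]
So a cochain $\xi\in C^2$ takes the value $\pm(a\xi a^{-1}-\xi)$ on the boundary torus, based so that its meridian is $\tilde b=kbk^{-1}$. Up to a fixed sign, $h$ is therefore normalized by the linear form
\[
\Lambda(\xi)=\tr\bigl((a\xi a^{-1}-\xi)\tilde b\bigr)=\tr\bigl(\xi(a^{-1}\tilde ba-\tilde b)\bigr).
\]
Since $Z^2=a^5U^{-1}$ in $\pi_1(M)$, we have $\tilde b=a^6U^{-1}Va^{-5}$. Put $J=ab-ba$, so that $Ja=a^{-1}J$. Expanding $U^{-1}V=(pa^{-1}-qb)(pb-qa^{-1})$ gives
\[
U^{-1}Va-aU^{-1}V=-\varphi J,\qquad\varphi=p^2a^{-1}+q^2a-pqy .
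\]
The matrix $\varphi$ is the adjugate of $pU-qV=A/\mu=a^5/\mu$, so $\varphi=a^{-5}/\mu$. Hence $a^{-1}\tilde ba-\tilde b=-a^5\varphi Ja^{-5}=-a^5J/\mu$, and
\[
\Lambda(\xi)=-\tr(\xi a^5J)/\mu .
\]

\smallskip\noindent(2) \emph{The volume on $\ker\Lambda$.} For the trace form, $J$ is orthogonal to $1,a,b^{-1}$, and $\tr J^2=2\kappa$. The Gram determinant of $1,a,b^{-1}$ is $-2\kappa$. So $(1,a,b^{-1},J)$ is a basis of the space of matrices, of volume $\doteq\kappa$. Write
\[
\xi a^5=\zeta_0+\zeta_1a+\zeta_2b^{-1}+\zeta_3J .
\]
Then $\Lambda\doteq\kappa\zeta_3/\mu$, and $\g$ is the kernel of
\[
\tr\xi=(\tr a^5)\,\zeta_0+(\tr a^4)\,\zeta_1+\tr(b^{-1}a^{-5})\,\zeta_2 .
\]
Dividing the volume of $\g$ by $\Lambda$, we find that the volume on the plane $\ker\Lambda$ is a constant multiple of
\begin{equation}\label{e:plane}
\frac{\mu\,d\zeta_2\wedge d\zeta_1}{\tr a^5}=-\frac{\mu\,d\zeta_2\wedge d\zeta_0}{\tr a^4}.
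\end{equation}

\smallskip\noindent(3) \emph{The volume on $C^1/C^0$.} This space is the tangent space to $\CC^3$, and its volume is $\doteq dx\wedge dy\wedge dz$ (see also~\cite{HP}). Indeed, on $\SU^2$ both forms are constant multiples of $\sin^2\theta_1\sin^2\theta_2\sin\vartheta\,d\theta_1\,d\theta_2\,d\vartheta$, where $\theta_1,\theta_2$ are the angles of $a,b$ and $\vartheta$ is the angle between their axes. The general case follows by Zariski density.

\smallskip
The coboundary $C^1/C^0\to C^2$ is the derivative of $\mathsf r=Aa^{-5}$. In our coordinates it is $(\zeta_0,\zeta_1,\zeta_2,\zeta_3)=(dF_0,dF_1,dF_2,0)$. If one of the Jacobians is non-zero, it maps onto $\ker\Lambda$ and $dy$ is non-zero on its kernel. The torsion form is then the quotient of $dx\wedge dy\wedge dz$ by the pull-back of~\eqref{e:plane}, up to a constant.
\end{proof}

\subsection{Proof of Theorem~\ref{t:ex}}
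It remains to add the values of $\tau_\rho(\partial/\partial y;h)/c_0$ for generic $y$.

\smallskip\noindent(1) On the line $x=z=0$ we have $\mu=1$ and $\tr a^4=2$. To first order in $(x,z)$,
\[
F_2=-yx+(6-y^2)z,\qquad F_0=(y^2-2)x+y(y^2-5)z .
\]
So $\Jac(F_2,F_0)=12-3y^2$, and this line contributes $\dfrac{2}{3(y^2-4)}$.

\smallskip\noindent(2) On the line $x=0$, $z=1$ we have $\mu=-1$ and $\tr a^4=2$. To first order in $(x,z-1)$,
\[
F_2=2yx+(8-4y^2)(z-1),\qquad F_0=-3x+2y(z-1).
\]
So $\Jac(F_2,F_0)=24-8y^2$. Replacing $a$ by $-a$ exchanges the lines $z=\pm1$ and changes neither $\Ad\circ\rho$ nor $y$. Together these two lines contribute $-\dfrac1{2(y^2-3)}$.

\smallskip\noindent(3) On $\Gamma$ we have $\mu=1$. Put $u=z^2$. The points of $\Gamma$ over $y$ correspond two-to-one to the three roots of
\[
\Phi(u)=y^2u(u-1)^2+u-3 .
\]
At these points $\tr a^5=x(u^2-u-1)$, $xz-y=y(u^2-u-1)$ and $z^2-x^2=2u-3$. Also
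\[
\Jac(x-ypq,\ x^2+z^2-3)=2z\,\Phi'(u).
\]
By~\eqref{e:zt} and the factorizations of $F_2$ and $F_1$,
\[
\Jac(F_2,F_1)=(u+1)(2u-3)(xz-y)\cdot2z\,\Phi'(u).
\]
Since $x/y=z(u-1)$, the curve $\Gamma$ contributes
\[
\sum_{\Phi(u)=0}\frac{u-1}{(u+1)(2u-3)\,\Phi'(u)}=\frac1{10(y^2+1)}-\frac4{15(y^2-4)} .
\]
Here we used the residue theorem, with $\Phi(-1)=-4(y^2+1)$ and $\Phi(3/2)=\frac38(y^2-4)$.

\smallskip
The total is
\[
\frac2{5(y^2-4)}-\frac1{2(y^2-3)}+\frac1{10(y^2+1)}=\frac{2}{(y^2-4)(y^2-3)(y^2+1)} .
\]
This proves the theorem with $c=\pm2c_0$.\qed

\begin{remark}
For generic $y$ the system $F_0=F_1=F_2=0$ has four more solutions, met in the proof of Lemma~\ref{l:char}. They are given by $x^2=3-y^2$ and $z-z^{-1}=xy$, and they have $\kappa=0$. At each of them the Jacobian expression of Lemma~\ref{l:res}, divided by $c_0$, equals
\[
\frac{-1}{2(y^2-3)(y^2-4)(y^2+1)} .
\]
So the sum over all thirteen solutions does vanish. The conjecture fails because it omits a curve of reducible characters. For a knot in $S^3$, a reducible representation with generic meridian is abelian, so this example does not bear on that case.
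\end{remark}

\end{document}
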